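\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\varepsilon}

\title{Dynamic Geometric Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We present a fully dynamic approximation algorithm for coloring the intersection graph of disks, squares, and more generally fat objects of arbitrary sizes in any fixed dimension.

In the static setting, coloring the objects greedily from the largest to the smallest is a $5$-approximation for disks and a $4$-approximation for squares. Under insertions and deletions, the best ratio we know of with polylogarithmic time per operation is $O(\log n/\log\log n)$, which comes from a reduction for general graphs. It is natural to ask whether a constant ratio is possible, and how much of the static guarantee can be kept.

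We show that essentially all of it can be kept. Our data structure maintains an implicit proper coloring, with $O(\log^3 n)$ amortized update time, and reports the color of any object in $O(\log^6 n)$ time. With high probability it uses $O(\chi)$ colors, where $\chi$ is the current chromatic number. Moreover, it matches the static greedy bound up to a factor $1+\eps$ and an additive $O(\log n)$. This gives $(5+\eps)\chi+O(\log n)$ colors for disks and $(2^d+\eps)\chi+O(\log n)$ colors for $d$-dimensional hypercubes. None of the bounds depends on the ratio between the sizes of the objects.

The algorithm builds on the reduction from squares to intervals along quadtree paths that Bhore, Cardinal, Iacono and Koumoutsos introduced for dynamic independent set.
\end{abstract}

\section{Introduction}

We study the coloring problem for a set $S$ of $n$ geometric objects that changes by insertions and deletions. Intersecting objects must have different colors, and the number of colors should at all times be close to the chromatic number $\chi$ of the intersection graph. We first review what is known in the static and dynamic settings, and then state our results.

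\paragraph{Geometric Coloring.} Coloring disks is the basic model of frequency assignment in wireless networks. It is \textsf{NP}-hard already for unit disks~\cite{CCJ90}. The classical approximation algorithm is \emph{largest-first}: go through the objects by decreasing size, and give each the first color that none of its larger neighbors has. If $\Delta$ is the maximum number of larger neighbors of an object, this takes at most $\Delta+1$ colors. The resulting approximation ratio is $5$ for disks, $4$ for axis-aligned squares, and $3$ for unit disks when ties are broken from left to right; see~\cite{MBHRR95,EF06}. The order is essential. For disks of arbitrary radii arriving online, the optimal competitive ratio is $\Theta(\log n)$~\cite{EF02,CFKP07}.

\paragraph{Dynamic Coloring.} A dynamic coloring is \emph{explicit} if the color of every vertex is stored. Barba et al.~\cite{Barba19} proved that maintaining an explicit coloring with a constant number of colors takes polynomially many recolorings per update, even on forests. This motivated the \emph{implicit} colorings of Henzinger, Neumann and Wiese~\cite{HNW20}. Here the data structure answers queries for the color of a vertex, and all answers given between two consecutive updates must agree with one proper coloring. For graphs of arboricity $\alpha$, the number of colors achievable with polylogarithmic operations was reduced from $2^{O(\alpha)}$~\cite{HNW20} to $O(\alpha^2)$~\cite{CNR23} and then to $O(\alpha)$ by Ghaffari and Grunau~\cite{GG24}. These bounds are per \emph{edge} update. They do not help for geometric objects, since one object can bring $n-1$ edges with it.

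\paragraph{Previous Work.} Dynamic coloring under updates of objects has been studied for intervals. Girish Raguvir, Kashyop and Narayanaswamy~\cite{GKN20} maintain a $3$-approximation with update time polynomial in the maximum degree. Bosek et al.~\cite{BDFPZ20} and Bosek and Zych-Pawlewicz~\cite{BZ22} bound the number of recolorings for insertions only, and for unit intervals.

For disks or squares of arbitrary sizes, the best bounds we are aware of follow from the bucketing method of Barba et al.~\cite{Barba19}, applied to a fast static algorithm. It gives ratio $O(1/\delta)$ with update time $O(n^{\delta})$, or ratio $O(\log n/\log\log n)$ with polylogarithmic update time. To our knowledge, no constant ratio with polylogarithmic operations was known, whether explicit or implicit.

\subsection{Our Results}

We obtain such a ratio for all fat objects in $\mathbb R^d$. The definition of fatness and the model of computation are in Section~\ref{sec:quadtree}. The updates are chosen by an oblivious adversary. We write w.h.p.\ for probability at least $1-n^{-c}$ at any given time, where $c$ is an arbitrary constant. Hidden constants depend on $d$, the fatness, $\eps$ and $c$.

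\begin{theorem}\label{thm:main}
For every constant $\eps>0$, an implicit coloring of a set of $n$ fat objects in $\mathbb R^d$ can be maintained under insertions and deletions in $O(\log^3 n)$ amortized time per update. The coloring is always proper. W.h.p., each query takes $O(\log^6 n)$ time and all colors are positive integers not exceeding
\[
\min\{\,O(\chi),\ (1+\eps)\Delta+O(\log n)\,\},
\]
where $\chi$ and $\Delta$ refer to the current set.
\end{theorem}

The first bound gives a constant ratio for every value of $\chi$. The second shows that, once $\chi$ exceeds a suitable multiple of $\log n$, the guarantee of largest-first is preserved up to a factor arbitrarily close to $1$. As a function of $\Delta$ it is asymptotically optimal, because a clique needs $\Delta+1$ colors. The data structure is given neither $\chi$ nor $\Delta$, and does not compute them.

\begin{corollary}\label{cor:shapes}
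With the same running times, the number of colors is w.h.p.\ at most $(5+\eps)\chi+O(\log n)$ for disks, $(3+\eps)\chi+O(\log n)$ for unit disks, and $(2^d+\eps)\chi+O(\log n)$ for axis-aligned hypercubes in $\mathbb R^d$.
\end{corollary}

Our starting point is the work of Bhore, Cardinal, Iacono and Koumoutsos~\cite{BCIK20} on dynamic independent sets of squares. They attach each square to a node of a randomly placed quadtree. They observe that the squares along a path of the tree behave like intervals of depths, and that dropping some of them makes the rest independent of each other. We apply this view to the \emph{dependencies} of the greedy algorithm. Everything that influences the color of an object lies on one quadtree path. If the corresponding intervals have constant depth, then dropping a small random fraction of them cuts every long chain of dependencies.

The theorem has three limitations. The coloring is implicit, so a single update may change many colors. The ratios of Corollary~\ref{cor:shapes} carry an additive term, and for $\chi=o(\log n)$ we only prove a larger constant ratio. Finally, the constant in the query time is doubly exponential in a polynomial of $1/\eps$.

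\subsection{Other Related Work}

\paragraph{Dynamic Intersection Graphs.} Following~\cite{BCIK20}, polylogarithmic update time was obtained for approximate independent sets of disks~\cite{BNTW24}. Bhore and Chan~\cite{BC25} gave dynamic approximations for piercing, independent set, vertex cover and matching. Exact problems appear much harder: Chan and Huang~\cite{CH24} maintain the connectivity of arbitrary disks with update time near $n^{7/8}$.

\paragraph{Techniques.} We use several known tools. The family of shifted quadtrees is due to Chan~\cite{Chan98,Chan03}. Our search structure is a version of the balanced box decomposition of Arya et al.~\cite{AMNSW98}, maintained by partial rebuilding~\cite{Overmars83}. That few cliques of fat objects cross the boundary of such a box is exploited in~\cite{Chan03,BC25}. Splitting a graph at random into sparse parts with disjoint palettes is standard in implicit coloring; see~\cite{CNR23,GG24}. Answering a query by simulating a greedy algorithm locally goes back to Nguyen and Onak~\cite{NO08}.

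\section{Outline of our Contributions}

This section describes the algorithm informally. The proofs are in the following three sections.

\paragraph{Intuition.} To find the largest-first color of an object $s$, we need the colors of its larger neighbors, then those of their larger neighbors, and so on. This recursion may reach $\Omega(n)$ objects. However, it is thin. Suppose that each object lies in a quadtree cell of comparable size, its \emph{home cell}. Then the recursion only meets objects whose home cells are ancestors of the home cell of $s$. If we explore them from small to large, all objects waiting to be explored meet the current cell. By fatness there are $O(\chi)$ of them.

Suppose for a moment that there were at most $K=O(1)$ of them. Reject every object with a small constant probability, and do not explore from rejected objects. Then $K$ rejections in a row end the exploration, so it lasts $O(\log n)$ steps w.h.p. The difficulty is to reduce to constant $K$ while wasting only an $\eps$ fraction of the colors, without knowing $\chi$.

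\paragraph{High-level overview.} We proceed in four stages.
\begin{enumerate}
\item Each object picks one of $O(1)$ shifted quadtrees in which it has a home cell. The objects of each quadtree are split at random into \emph{groups} with separate palettes. Within a group, all relevant neighborhoods have polylogarithmic size and can be listed (Section~\ref{sec:dynamic}).
\item In its group, each object measures how crowded its home cell is and draws a random \emph{label} from a range of proportional size. Typically, only a constant number of objects around it have the same label. Objects for which this fails are rejected, along with a random fraction of the others (Section~\ref{sec:labels}).
\item We run largest-first separately on the accepted objects of each label. This is the step that can be simulated along a quadtree path (Lemma~\ref{lem:explore}). The label and the greedy color are packed into one integer with almost no waste (Lemma~\ref{lem:main}).
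\item Rejected objects are colored from a reserve palette, greedily in the order of a balanced tree. This order loses a large constant factor. We can afford it, since the rejected fraction is much smaller than the inverse of that constant (Lemma~\ref{lem:reserve}).
\end{enumerate}

\paragraph{Going Dynamic.} No color or label is ever stored. An object draws its random numbers once, when it is inserted, and the coloring is a function of these numbers and of the search structure. An update therefore only has to update the search structure.

\section{Fat Objects: The Quadtree Approach}\label{sec:quadtree}

\paragraph{Notation.} Objects are compact subsets of $\mathbb R^d$. The \emph{size} $|s|>0$ of an object is the side length of a smallest axis-aligned cube containing it. Following~\cite{Chan03}, the objects are \emph{$\kappa$-fat} if, for every axis-aligned cube of side $r$, the objects of size at least $r$ that meet it can be pierced by $\kappa$ points. Balls, hypercubes and convex bodies of bounded aspect ratio are fat.

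We order the objects by size, breaking ties by a fixed rule, and write $s\prec t$ if $t$ is larger. Thus $\Delta$ is the maximum over $s$ of the number of objects $t\succ s$ that intersect $s$. The clique number $\omega$ satisfies
\[
\omega\le\chi,\qquad \omega\le\Delta+1,\qquad \Delta\le\kappa\omega .
\]
Logarithms are binary, and $n\ge2$.

\paragraph{Model.} We assume that the bounding box of an object can be computed in constant time, and likewise whether an object meets a given cube or another object. As in~\cite{BCIK20}, all objects lie in a known bounding cube, and the usual operations on quadtree cells take constant time. These use floors, logarithms and bit operations; see~\cite{HP11}, and~\cite{BCHR26} for a discussion of the model.

\subsection{Home Cells}

Fix an odd constant $h>d+1$, to be chosen in terms of $\eps$, and scale so that all objects lie in $[0,\frac1{2h}]^d$. For $a\in\{0,\dots,h-1\}$, the \emph{cells of shift $a$} are the half-open dyadic subcubes of $[0,1)^d$, translated by $-\frac ah(1,\dots,1)$. Two cells of the same shift are nested or disjoint.

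Let $\sigma(s)$ be the smallest power of two greater than $h|s|$. Then $\sigma(s)\le\min\{1,2h|s|\}$, and $\sigma$ is monotone in the order $\prec$. A shift is \emph{good} for $s$ if one of its cells of side $\sigma(s)$ contains $s$. This cell is the \emph{home cell} $Q(s)$.

\begin{lemma}[cf.~\cite{Chan98}]\label{lem:shift}
At least $h-d$ shifts are good for each object.
\end{lemma}
\begin{proof}
Let $\sigma(s)=2^{-i}$. As $h$ is odd, the numbers $2^ia$ run through all residues modulo $h$. Hence, in each coordinate, the grid hyperplanes of the $h$ shifts are distinct and evenly spaced at distance $\sigma(s)/h>|s|$. At most one of them meets the bounding box of $s$, so each coordinate rules out at most one shift.
\end{proof}

Until Section~\ref{sec:dynamic}, we fix a shift and a set $G$ of at most $n$ objects for which it is good. We write $\Delta_G$ and $\omega_G$ for the parameters of $G$, and set $\Gamma=\kappa(2h)^d$. Cutting a cell into $(2h)^d$ equal cubes gives the following.

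\begin{fact}\label{fact:cliques}
The objects that meet a cell of side $\sigma$ and have size at least $\sigma/(2h)$ are covered by $\Gamma$ cliques.
\end{fact}

\begin{definition}
For $s\in G$, let $N(s)$ be the set of objects $t\succ s$ of $G$ that intersect $s$. The \emph{bag} $B(s)$ is the set of objects $t\succeq s$ of $G$ that meet $Q(s)$, and $b(s)=|B(s)|$.
\end{definition}

Clearly $N(s)\subseteq B(s)$. By Fact~\ref{fact:cliques}, $b(s)\le\Gamma\omega_G$.

\subsection{From Paths to Intervals}

Consider the path of the quadtree from $Q(s)$ to the root, and an object whose home cell is on it. From its home cell downwards, the object meets a contiguous interval of cells of the path. These are the analogues of the depth intervals in~\cite{BCIK20}. We need two of their properties.

\begin{lemma}\label{lem:path}
\begin{enumerate}
\item If $t\in N(s)$, then $Q(s)\subseteq Q(t)$.
\item Let $t_0\preceq t\prec x$ be objects of $G$ such that $Q(t_0)$ and $Q(t)$ both contain $Q(s)$. If $x$ intersects $t_0$, then $x\in B(t)$.
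\end{enumerate}
\end{lemma}
\begin{proof}
Home cells that intersect are nested, and the larger object has a cell at least as large. This proves the first claim. In the second it gives $t_0\subseteq Q(t_0)\subseteq Q(t)$, so $x$ meets $Q(t)$.
\end{proof}

\subsection{Region Trees}

A \emph{region} is a cell, or a cell minus one of its proper subcells. A \emph{region tree} is a rooted tree in which every node $v$ has a region $R_v$. The root has the root cell, and the region of an internal node is partitioned by those of its at most $2^{d+1}+1$ children. Every object is stored in the \emph{list} of the deepest node whose region contains it. We require the lists of the leaves to be empty.

Let $\Gamma'=2^{d+3}\Gamma$.

\begin{lemma}\label{lem:region}
If two objects intersect, then their nodes are equal or one is an ancestor of the other. For every internal node $v$, the objects that meet $R_v$ and are stored at $v$ or at an ancestor of $v$ are covered by $\Gamma'$ cliques.
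\end{lemma}
\begin{proof}
The first claim holds because unrelated nodes have disjoint regions.

Say that a cell $Q$ \emph{cuts} an object $t$ if $t$ meets $Q$ but is not contained in it. Then $Q(t)$ strictly contains $Q$, so Fact~\ref{fact:cliques} covers all objects cut by $Q$ with $\Gamma$ cliques. An object that meets a region without being contained in it is cut by one of the at most two cells defining that region. This applies with the region $R_v$ to objects stored above $v$, and with the region of some child to objects stored at $v$. In total at most $2(2^{d+1}+2)\le2^{d+3}$ cells are involved.
\end{proof}

\section{Static Coloring of a Group}\label{sec:group}

We now define a random coloring of $G$. We are given a region tree storing $G$, possibly with other objects, and all random choices in this section are independent of it. We fix constants
\[
k=\max\{25,\lceil 6h\Gamma'\rceil\},\qquad u=k^2-k,\qquad K=2^{k^2},
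\]
and a constant $C_1\ge K$ that is sufficiently large in terms of $k$ and $c$.

\subsection{Labels and Rejections}\label{sec:labels}

An object $s$ is \emph{light} if $b(s)<C_1\log n$, and \emph{heavy} otherwise. For a heavy object, let
\[
J(s)=\{\,j\in\mathbb Z:\ 2^{j+k}\le b(s)<2^{j+k^2}\,\}.
\]
This is a set of exactly $u$ nonnegative integers. The object draws $j$ uniformly from $J(s)$, and then $r$ uniformly from $\{0,\dots,2^j-1\}$. The pair $(j,r)$ is its \emph{label}. Light objects have no label. Labels are independent, and any object has a given label $(j,r)$ with probability at most $1/(u2^j)$.

For a heavy object $s$ with label $(j,r)$, set
\[
\mu=\frac{b(s)}{u2^j},\qquad \nu=\frac{|N(s)|}{u2^j}.
\]
Note that $\nu\le\mu$ and $2^k/k^2\le\mu\le K/2$. Every object also flips an independent coin that shows heads with probability $1/k$.

\begin{definition}\label{def:reject}
An object $s$ is \emph{rejected} if at least one of the following holds, and \emph{accepted} otherwise.
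\begin{enumerate}
\item[(R1)] It is light.
\item[(R2)] Its coin shows heads.
\item[(R3)] More than $2\mu$ objects of $B(s)\setminus\{s\}$ have the label of $s$.
\item[(R4)] More than $\nu+\mu/k$ objects of $N(s)$ have the label of $s$.
\end{enumerate}
\end{definition}

Rules (R3) and (R4) count objects whether or not they are accepted. The status of $s$ is therefore determined by its coin and the labels in its bag, with no recursion.

\begin{lemma}\label{lem:few}
Let $A\subseteq G$ be a fixed set. W.h.p., at most $6|A|/k+O(\log n)$ heavy objects of $A$ are rejected.
\end{lemma}
\begin{proof}
Fix a heavy object $s$ and $j\in J(s)$. Call $r$ \emph{crowded} if the label $(j,r)$ would make (R3) or (R4) hold for $s$. This depends only on the labels of $B(s)\setminus\{s\}$.

For a fixed $r$, the counts in (R3) and (R4) are sums of independent indicators. Their means are at most $\mu$ and $\nu$ respectively, and both variances are at most $\mu$. By Chebyshev's inequality, $r$ is crowded with probability at most
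\[
\frac1\mu+\frac{k^2}{\mu}\le\frac{2k^4}{2^k}\le\frac1k ,
\]
where the last step uses $k\ge25$.

Let $Z$ be the number of crowded values, so that $E[Z]\le2^j/k$. It is a function of fewer than $b(s)$ independent labels, and changing one of them changes $Z$ by at most $2$. McDiarmid's inequality~\cite{McD89} and $2^j>b(s)/K$ give
\[
\Pr\left[Z>\frac{2\cdot2^j}{k}\right]\le\exp\left(-\frac{2(2^j/k)^2}{4b(s)}\right)\le\exp\left(-\frac{b(s)}{2k^2K^2}\right).
\]
Call $s$ \emph{unlucky} if this event occurs for some $j\in J(s)$. Since $b(s)\ge C_1\log n$ and $C_1$ is large, w.h.p.\ no object is unlucky.

Now reveal labels and coins from the largest object to the smallest. When a heavy object $s$ is reached, we already know whether it is unlucky. If it is not, its conditional probability of being rejected is at most $2/k+1/k$. Hence the number of rejected heavy objects of $A$ that are not unlucky is stochastically dominated by a binomial variable with parameters $|A|$ and $3/k$. A Chernoff bound completes the proof.
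\end{proof}

\subsection{The Main Palette}

Process the accepted objects from the largest to the smallest. The \emph{index} $i(s)$ is the smallest positive integer that is not the index of an accepted object of $N(s)$ with the label of $s$. If this label is $(j,r)$, let
\[
p(s)=i(s)\,2^j+r,\qquad m(s)=k^2\,p(s)+(j\bmod k^2).
\]
We call $m(s)$ the \emph{main color} of $s$.

\begin{lemma}\label{lem:main}
Intersecting accepted objects have different main colors, and $m(s)\le|N(s)|+4b(s)/k$.
\end{lemma}
\begin{proof}
By (R4) we have $i(s)\le1+\nu+\mu/k$. Therefore
\begin{equation}\label{eq:p}
2^j\le p(s)<p(s)+1\le(i(s)+1)2^j\le2^{j+1}+\frac{|N(s)|+b(s)/k}{u}.
\end{equation}
Since $|N(s)|\le b(s)<2^{j+k^2}$, the right-hand side is less than $2^{j+k^2}$. Thus $p(s)\in[2^j,2^{j+k^2})$, and these ranges are disjoint for different values of $j$ that agree modulo $k^2$.

It follows that $m(s)$ determines $p(s)$ and $j$, and then also $r$ and $i(s)$. Two intersecting objects with the same main color would have the same label and the same index, which the choice of indices excludes.

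For the upper bound, use~\eqref{eq:p} together with $2^j\le2^{-k}b(s)$:
\begin{align*}
m(s)\le k^2(p(s)+1)&\le\frac{2k^2}{2^k}\,b(s)+\frac{k}{k-1}\left(|N(s)|+\frac{b(s)}k\right)\\
&\le|N(s)|+\left(\frac{2k^2}{2^k}+\frac2{k-1}\right)b(s)\ \le\ |N(s)|+\frac{4b(s)}k.\qedhere
\end{align*}
\end{proof}

\paragraph{Exploring a path.} The index of an accepted object $s$ can be found as follows. Keep a set $W$ of waiting objects, initially $\{s\}$. While $W$ is not empty, remove its smallest object $t$. If $t$ is accepted, add to $W$ all objects of $N(t)$ that have the label of $s$.

Objects are removed in strictly increasing order, so each is removed at most once. When $W$ is empty, go through the accepted removed objects in reverse and compute their indices. All the objects on which these indices depend have been removed too, so the result is correct.

\begin{lemma}\label{lem:explore}
W.h.p., the exploration removes $O(\log n)$ objects.
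\end{lemma}
\begin{proof}
We first show that $|W|\le K$ at all times. By the first part of Lemma~\ref{lem:path} and induction, every object that enters $W$ has a home cell containing $Q(s)$.

Consider the end of a step that removes an accepted object $t$. Each $x\in W$ satisfies $x\succ t$, and was added because it intersects a removed object $t_0\preceq t$. By the second part of Lemma~\ref{lem:path}, $x\in B(t)\setminus\{t\}$. Moreover, $x$ has the label of $t$. As (R3) fails for $t$, there are at most $2\mu\le K$ such objects. A step that removes a rejected object decreases $|W|$ by one. This proves the claim.

Condition on all labels, and reveal the coin of an object only when it is removed. The next object to be removed is determined by what has been revealed, so its coin is fresh. If $K$ consecutive coins show heads, then $W$ becomes empty. Thus, whatever happened before, the exploration ends within the next $K$ steps with probability at least $k^{-K}$. It follows that it ends within $O(Kk^K\log n)$ steps w.h.p.
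\end{proof}

\subsection{The Reserve Palette}

Order $G$ by the depth of the nodes at which the objects are stored, root first, and use $\prec$ to break ties. Let $E(s)$ be the set of objects of $G$ that intersect $s$ and come before $s$ in this order. Process the rejected objects in this order. The \emph{reserve color} $f(s)$ is the smallest positive integer that is not the reserve color of a rejected object of $E(s)$. This is a proper coloring of the rejected objects.

\begin{lemma}\label{lem:reserve}
Always $f(s)\le\Gamma'\omega_G+1$. W.h.p., $f(s)\le\omega_G/h+O(\log n)$ for all rejected $s$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:region}, the objects of $E(s)$ are stored at the node of $s$ or above it, and they are covered by $\Gamma'$ cliques. So $|E(s)|\le\Gamma'\omega_G$, which gives the first bound.

The set $E(s)$ does not depend on labels or coins. By Lemma~\ref{lem:few}, w.h.p.\ it contains at most $6\Gamma'\omega_G/k+O(\log n)\le\omega_G/h+O(\log n)$ rejected heavy objects.

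In a clique, all light objects belong to the bag of the smallest light one. A clique therefore has fewer than $C_1\log n$ light objects, and $E(s)$ has $O(\log n)$.
\end{proof}

\subsection{Summary}

We merge the two palettes. An accepted object gets the $m(s)$-th positive integer that is not divisible by $h$, and a rejected object gets $h\cdot f(s)$. Call the result the \emph{group color} $y(s)$.

\begin{theorem}\label{thm:group}
The group colors form a proper coloring of $G$. There is a constant $C_2$ such that, w.h.p., all of them are at most $\frac{h+1}{h-1}\Delta_G+C_2\log n$.
\end{theorem}
\begin{proof}
Each palette is used properly, and the two are disjoint. Recall that $\omega_G\le\Delta_G+1$ and $b(s)\le\Gamma\omega_G$, and note that $4\Gamma/k\le1/h$. For an accepted object, Lemma~\ref{lem:main} gives
\[
y(s)\le\frac h{h-1}\,m(s)\le\frac h{h-1}\left(\Delta_G+\frac{\Delta_G+1}h\right)=\frac{h+1}{h-1}\Delta_G+\frac1{h-1}.
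\]
For a rejected object, Lemma~\ref{lem:reserve} gives $y(s)\le\Delta_G+O(\log n)$ w.h.p.
\end{proof}

\section{Dynamization}\label{sec:dynamic}

The data structure has two parts. The \emph{search structure} stores the objects in balanced region trees and is the only part changed by updates. The \emph{color structure} defines the groups and answers queries by simulating Section~\ref{sec:group}.

When an object $s$ is inserted, it draws one of its good shifts uniformly at random. It also draws four independent uniform numbers from $[0,1)$. The first, $x(s)$, will determine its group. The other three will determine the two parts of its label and its coin. These values stay fixed until $s$ is deleted.

\subsection{Search Structure}

\paragraph{Overview.} For each shift we keep a region tree for the objects that drew it. The list of each node is a balanced search tree ordered by $x(\cdot)$. A heap maintains the maximum length $M$ of a list. By Lemma~\ref{lem:region},
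\begin{equation}\label{eq:M}
M\le\Gamma'\omega .
\end{equation}
The shapes of the trees, and hence $M$, will depend only on the updates and the shifts drawn.

\begin{lemma}\label{lem:split}
A region that contains $z\ge1$ objects can be partitioned into at most $2^{d+1}+1$ regions, each containing at most $z/2$ of them, in $O(z\log(z+1))$ time.
\end{lemma}
\begin{proof}
Write the region as $Q\setminus Q^\circ$, where $Q^\circ$ may be empty. The subcells of $Q$ that contain more than $z/2$ of the objects are nested. Since sizes are positive, there is a smallest one, $D$. It is a node of the compressed quadtree of the smallest cells containing the individual objects, so it can be found in the stated time~\cite{HP11}. It is not contained in $Q^\circ$. There are two cases.
\begin{itemize}
\item If $Q^\circ$ is empty or lies inside $D$, take $Q\setminus D$ and the sets $D_i\setminus Q^\circ$, for the children $D_i$ of $D$.
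\item If $Q^\circ$ is nonempty and disjoint from $D$, let $A$ be the smallest cell containing both. Take $Q\setminus A$, the children of $D$, and the sets $A_i\setminus(Q^\circ\cup D)$, for the children $A_i$ of $A$. Here $Q^\circ$ and $D$ lie in different children of $A$.
\end{itemize}
After empty sets are dropped, these are regions that partition $Q\setminus Q^\circ$. Each is disjoint from $D$ or contained in a child of $D$, so it contains at most $z/2$ objects.
\end{proof}

\paragraph{Implementation.} To \emph{build} a node $v$, let $z_v$ be the number of objects contained in $R_v$. If $z_v=0$, make $v$ a leaf. Otherwise apply Lemma~\ref{lem:split} and build the children. Including the lists, this takes $O((z_v+1)\log^2n)$ time.

Each node counts the updates of objects contained in its region since it was built. An update descends to the node of the object, changes its list, and increments the counters on the way. It then rebuilds the highest node $v$ whose counter exceeds $z_v/10$, if there is one. In particular, a leaf that receives an object is rebuilt.

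\begin{lemma}\label{lem:update}
The trees have depth $O(\log n)$, and an update takes $O(\log^3n)$ amortized time.
\end{lemma}
\begin{proof}
Between updates, the region of an internal node $v$ contains at least $0.9z_v>0$ objects. The region of any child contains at most $z_v/2+z_v/10=0.6z_v$. The count therefore drops by a factor of at least $3/2$ per level, which bounds the depth.

Charge the rebuilding of $v$ to the more than $z_v/10$ updates on its counter, at $O(\log^2n)$ each. An update is on $O(\log n)$ counters. The cost of dismantling a subtree is charged to its construction.
\end{proof}

\begin{lemma}\label{lem:bagnodes}
Given an object $s$, we can find in $O(\log n)$ time a set of $O(\log n)$ nodes of its tree whose lists include every object $t\succeq s$ of that tree that meets $Q(s)$.
\end{lemma}
\begin{proof}
Divide $Q(s)$ into $O(h^d)$ subcells with side length in $(|s|/4,|s|/2]$. An object $t$ as in the statement meets one of these subcells, say $D$, and is too large to lie inside it. So the region of its node meets $D$ and is not contained in $D$.

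Let $Q\setminus Q^\circ$ be any region with this property. Then $Q$ strictly contains $D$, and $Q^\circ$ is disjoint from $D$ or is a proper subcell of $D$. Hence the region covers at least half the volume of $D$. Regions of equal depth are disjoint, so at most two of each depth have the property. It is inherited by ancestors, so a search from the root finds them all.
\end{proof}

\subsection{Color Structure}

\paragraph{Groups.} Let $C\ge2^{d+3}C_1$ be a constant to be fixed below. Let $q$ be the largest power of two not exceeding $\max\{1,M/(C\log n)\}$. An object $s$ of shift $a$ belongs to the group
\[
g(s)=aq+\lfloor q\,x(s)\rfloor\in\{0,\dots,hq-1\}.
\]
Each group is colored as in Section~\ref{sec:group}, using the region tree of its shift and the three remaining random numbers of its objects. The \emph{color} of $s$ is
\[
(y(s)-1)\,hq+g(s)+1 .
\]
Different groups use different residues modulo $hq$, so this is a proper coloring of $S$. It is determined by the state of the data structure, which queries do not modify. All answers between two updates are therefore consistent. A change of $q$ or $n$ requires no work.

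\begin{lemma}\label{lem:query}
W.h.p., a query takes $O(\log^6n)$ time.
\end{lemma}
\begin{proof}
Condition on the shifts drawn. This fixes the trees and $q$. A list has at most $M\le2Cq\log n$ objects, and they fall independently and uniformly into $q$ groups. By a Chernoff bound, w.h.p.\ every list has $O(\log n)$ objects of every group. These objects are consecutive in the list, so they can be reported in $O(\log n)$ time.

By Lemma~\ref{lem:bagnodes}, the bag $B(t)$ of any object then has size $O(\log^2n)$ and can be listed in $O(\log^2n)$ time. This also yields $N(t)$ and the label of $t$. To decide whether $t$ is accepted, we compute the labels of all objects in $B(t)$, which takes $O(\log^4n)$ time.

If the queried object $s$ is accepted, we run the exploration of Lemma~\ref{lem:explore}. It examines $O(\log n)$ objects w.h.p., and so takes $O(\log^5n)$ time.

If $s$ is rejected, we collect the $O(\log^2n)$ objects of its group stored at its node or above. We determine their status in $O(\log^6n)$ time. By Lemma~\ref{lem:region}, this collection contains $E(t)$ for each of its members $t$. Running the greedy algorithm on its rejected members therefore gives the correct value of $f(s)$, in $O(\log^4n)$ further time.
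\end{proof}

\paragraph{Main result.}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The running times are given by Lemmas~\ref{lem:update} and~\ref{lem:query}. It remains to bound the colors.

Fix a power of two $q\le n$, a group $G$ for this value of $q$, and an object $s$. By Lemma~\ref{lem:shift}, each of the at most $\Delta$ larger neighbors of $s$ belongs to $G$ independently with probability at most $1/((h-d)q)$. Apply a Chernoff bound, and a union bound over $s$, $G$ and all these values of $q$. The last is needed because the actual $q$ depends on the shifts. We obtain that, w.h.p., every group satisfies
\[
\Delta_G\le\left(1+\frac1h\right)\frac{\Delta}{(h-d)q}+O(\log n).
\]
Labels and coins are independent of the groups and the trees, so Theorem~\ref{thm:group} applies to every group. The color of $s$ is at most $hq\cdot y(s)$. Hence, w.h.p., all colors are at most
\[
\frac{(h+1)^2}{(h-1)(h-d)}\,\Delta+C_3\,q\log n,
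\]
for a constant $C_3$ that does not depend on $C$. Choose $h$ so that the coefficient of $\Delta$ is at most $1+\eps/2$. By~\eqref{eq:M},
\[
q\log n\le\log n+\frac MC\le\log n+\frac{\Gamma'(\Delta+1)}C .
\]
Taking $C\ge2C_3\Gamma'/\eps$ gives the bound $(1+\eps)\Delta+O(\log n)$.

For the bound $O(\chi)$ we distinguish two cases.
\begin{enumerate}
\item If $\Gamma\omega\ge C_1\log n$, then $\log n=O(\omega)$. Since also $\Delta\le\kappa\omega$, the bound just proved is $O(\omega)$.
\item If $\Gamma\omega<C_1\log n$, then every object is light and thus rejected. Moreover, \eqref{eq:M} gives $M<2^{d+3}C_1\log n\le C\log n$, so $q=1$. By the first part of Lemma~\ref{lem:reserve}, all colors are at most $h^2(\Gamma'\omega+1)$.
\end{enumerate}
As $\omega\le\chi$, the theorem follows.
\end{proof}

\subsection{Disks, Hypercubes and Beyond}

The shape of the objects now matters only through the classical bounds on $\Delta$~\cite{MBHRR95,EF06}, which we recall.

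\begin{proof}[Proof of Corollary~\ref{cor:shapes}]
Suppose that no object has more than $\lambda$ pairwise disjoint larger neighbors. In an optimal coloring, each color then appears at most $\lambda$ times among the larger neighbors of any object. So $\Delta\le\lambda\chi$.

For disks, let $t$ and $t'$ be disjoint larger neighbors of $s$. Their centers subtend an angle greater than $60^\circ$ at the center of $s$, so $\lambda=5$. For unit disks, break ties by the $x$-coordinate of the center. The larger neighbors of $s$ then have their centers in a closed half-plane bounded by a line through the center of $s$, and the same angle bound gives $\lambda=3$. For hypercubes, every larger neighbor of $s$ contains a vertex of $s$, so $\lambda=2^d$.

Apply Theorem~\ref{thm:main} with $\eps/\lambda$ in place of $\eps$.
\end{proof}

The data structure uses no range searching, only intersection tests. It therefore applies unchanged to balls, to rotated cubes, and to mixtures of different fat shapes. It does not extend to arbitrary rectangles, for which Fact~\ref{fact:cliques} fails.

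We do not know whether the additive $O(\log n)$ in Corollary~\ref{cor:shapes} can be removed, or what ratio an explicit coloring of disks can achieve with polylogarithmic update time.

\end{document}
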